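\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[A short proof of Lorentzian reconstruction]{A short proof of Gromov's reconstruction theorem in Lorentzian geometry}
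\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of the Lorentzian Gromov reconstruction theorem of Braun--S\"amann: the laws of its finite time separation matrices determine a normalized bounded Lorentzian metric measure space up to isomorphy. The isomorphism is built one point at a time, and each point is found by a sum of squares and a comparison of moments. The proof uses no infinite random matrices, no law of large numbers, and no extension theorem for densely defined isometries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bounded Lorentzian metric spaces of Minguzzi--Suhr \cite{MS} describe a region of spacetime by its time separation function alone. They belong to the synthetic theory that grew out of the work of Kunzinger--S\"amann \cite{KS}. Braun--S\"amann \cite{BS} equipped these spaces with reference measures and proved a counterpart of Gromov's reconstruction theorem \cite{Gro} for them. In this note we prove their theorem, in its full generality, by a simpler method.

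\subsection{The Lorentzian reconstruction theorem}

Let $\scrM=(\M,\tau,\meas)$ be a normalized bounded Lorentzian metric measure space. The definitions, including that of isomorphy, are recalled in \S\ref{Sec:Spaces}. The space $\M$ may be noncompact, and $\spt\meas$ may be a proper subset of it. For $x\in\M^k$, write
\[
\T^k(x):=\big(\tau(x_i,x_j)\big)_{i,j=1}^k\in\R^{k\times k}.
\]
Primed symbols always refer to a second space $\scrM'$.

\begin{definition}[Polynomial {\cite[Def.~1.1]{BS}}]
The \emph{polynomial} associated with $k\in\N$ and a bounded continuous function $\varphi\colon\R^{k\times k}\to\R$ is
\[
\Phi(\scrM):=\int_{\M^k}\varphi\circ\T^k\dd\meas^{\otimes k}.
\]
\end{definition}

\begin{theorem}[Lorentzian Gromov reconstruction theorem {\cite[Thms.~1.2, 1.3]{BS}}]\label{Th:Main}
For normalized bounded Lorentzian metric measure spaces $\scrM$ and $\scrM'$, the following are equivalent.
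\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The two spaces are isomorphic.
\item Every polynomial takes the same value at $\scrM$ and $\scrM'$.
\item For every $k\in\N$, the matrix laws $\T^k_\sharp\meas^{\otimes k}$ and $\T'^k_\sharp\meas'^{\otimes k}$ agree.
\end{enumerate}
\end{theorem}

Items (ii) and (iii) say the same thing, since bounded continuous functions determine Borel probability measures on $\R^{k\times k}$. That (i) implies (ii) is a change of variables, cf.~Remark~\ref{Re:Invariance}. The task is to derive (i) from (ii).

\subsection{Earlier proofs}

For metric measure spaces, Gromov's original proof \cite[Ch.~$3\frac12$]{Gro} rests on the method of moments and Weierstrass approximation. Vershik replaced its estimates by an argument with infinite random samples; see \cite{Ver02} and \cite[\S3.3]{Ver23} for his comparison of the two. Later treatments of the metric case include Kondo \cite{Kon}, Gadgil--Krishnapur \cite{GK}, Janson \cite{Jan}, and Br\'echeteau--Verdebout \cite{BV}.

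In Lorentzian signature, both Braun--S\"amann \cite{BS} and the subsequent work of Braun \cite{Bra} on chronological relations follow Vershik. The proof in \cite[\S3]{BS} has four stages.
\begin{enumerate}[label=\arabic*.]
\item Kolmogorov's extension theorem identifies the laws of two infinite random matrices.
\item The strong law of large numbers and a reduction to countably many test functions show that the equidistributed sequences form a measurable set of full measure.
\item The images of these two sets in the space of infinite matrices meet, which gives a distance-preserving map between dense subsets.
\item This map is passed to the distance quotients and extended by a separate lemma \cite[Lem.~2.13]{BS}. A theorem of \cite{MS} makes the extension continuous, and equidistribution then shows that it preserves the measures.
\end{enumerate}
One can work with long finite samples instead. This still requires a law of large numbers for empirical measures, followed by a limit of couplings and a passage from the limit coupling to a map.

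\subsection{Reconstruction point by point}

Our proof uses none of these stages. We leave some variables of a polynomial unintegrated and call the result a \emph{rooted polynomial}. A relation between the two spaces which preserves all rooted polynomials is a \emph{matching}. In this language, hypothesis (ii) says that the empty relation is a matching.

The key observation, Lemma~\ref{Le:B}, is that any matching can be enlarged to cover any prescribed point. Its proof contains the only estimate of the paper. A maximal matching therefore covers both spaces, and it is the graph of the desired isomorphism. Beyond the basic topological facts underlying the definition of isomorphy, the tools are Fubini's theorem, Zorn's lemma (avoidable by Remark~\ref{Re:Zorn}), and the Stone--Weierstrass theorem. No result of \cite{BS} is used. The same proof gives a pointed version of Theorem~\ref{Th:Main}, cf.~Corollary~\ref{Cor:Pointed}.

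The ingredients have precedents. The use of moments for reconstruction is Gromov's idea. Rooted polynomials are analogs of the homomorphism functions of partially labeled graphs, whose algebras come from Freedman--Lov\'asz--Schrijver \cite{FLS}. Lov\'asz \cite[Lem.~2.4]{Lov} proved that these functions determine tuples in a finite twin-free weighted graph up to automorphism; see also Cai--Govorov \cite{CG}. Lov\'asz--Szegedy \cite{LS} extended this to graphons, and they also use high powers of such functions to localize at a point. These are the closest relatives of our argument that we know of. Finally, growing an isomorphism point by point is the back-and-forth method of model theory; for a logic with integrals as quantifiers, see Bagheri--Pourmahdian \cite{BP}. Our contribution is the short extension argument of Lemma~\ref{Le:B} and the proof of Theorem~\ref{Th:Main} built on it.

\subsection{Organization}

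In \S\ref{Sec:Spaces} we fix the setting and introduce rooted polynomials. The reconstruction is carried out in \S\ref{Sec:Proof}.

\section{Bounded Lorentzian metric measure spaces}\label{Sec:Spaces}

\subsection{Bounded Lorentzian metric spaces}\label{Sub:BLMS}

We start with the underlying unmeasured structure.

\begin{definition}[Bounded Lorentzian metric space {\cite[Def.~1.1]{MS}}]
A nonempty set $\M$ with a function $\tau\colon\M^2\to[0,\infty)$ is a \emph{bounded Lorentzian metric space} if the following hold.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item If $\tau(x,y)$ and $\tau(y,z)$ are positive, then $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$.
\item For some topology on $\M$, the function $\tau$ is continuous and all sets $\{\tau\geq\varepsilon\}$ with $\varepsilon>0$ are compact.
\item The functions $\tau(\cdot,z)$ and $\tau(z,\cdot)$, where $z\in\M$, separate the points of $\M$.
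\end{enumerate}
\end{definition}

By c., at most one point $i^0$ satisfies $\tau(i^0,\cdot)=\tau(\cdot,i^0)=0$. It is called the \emph{spacelike boundary}. We take the following facts from Minguzzi--Suhr \cite[\S1.2]{MS}. The coarsest topology satisfying b., which is the one always used, is generated by the functions in c. It is Polish, and it is compact if $\M$ contains a spacelike boundary. If $\M$ contains none, adjoining one gives again a bounded Lorentzian metric space.

A closed subset $S\subset\M$ inherits a.\ and b., but possibly not c. Its \emph{distance quotient} identifies points that are not separated by the functions $\tau(\cdot,z)$ and $\tau(z,\cdot)$ with $z\in S$. With the induced function, still written $\tau$, this quotient is a bounded Lorentzian metric space \cite[Prop.~1.19]{MS}.

\subsection{Isomorphy}

A \emph{normalized bounded Lorentzian metric measure space} $\scrM=(\M,\tau,\meas)$ is a bounded Lorentzian metric space with a Borel probability measure. Let $\X$ be the distance quotient of $\spt\meas$, with a spacelike boundary $i^0$ adjoined if it has none. Let $q\colon\spt\meas\to\X$ be the canonical map. It preserves $\tau$ and is continuous by the above description of the topology. Set $\mu:=q_\sharp\meas$.

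\begin{definition}[Isomorphy {\cite[Def.~2.15]{BS}}]
An \emph{isomorphism} between $\scrM$ and $\scrM'$ is a Borel map $\iota\colon\X\to\X'$ such that $\iota_\sharp\mu=\mu'$ and $\tau'(\iota(x),\iota(y))=\tau(x,y)$ for all $x,y\in\X$. The spaces are \emph{isomorphic} if there is one.
\end{definition}

We will use only three properties of $(\X,\tau,\mu)$.
\begin{itemize}
\item \textbf{Compactness.} The space $\X$ is compact and metrizable, and $\tau$ is continuous.
\item \textbf{Point distinction.} The functions $\tau(\cdot,z)$ and $\tau(z,\cdot)$, where $z\in\X$, separate the points of $\X$.
\item \textbf{Support.} We have $\X=\spt\mu\cup\{i^0\}$ and $\tau(i^0,\cdot)=\tau(\cdot,i^0)=0$.
\end{itemize}
The first two come from \S\ref{Sub:BLMS}. For the third, note that the image of $q$ contains $\X\setminus\{i^0\}$ and lies in $\spt\mu$ by continuity.

\begin{remark}[Invariance of polynomials]\label{Re:Invariance}
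A Borel map preserving time separations and measures, applied in each coordinate, preserves $\T^k$ and the $k$-fold product measures. Applied to $q$, this gives
\begin{equation}\label{Eq:Invariance}
\Phi(\scrM)=\int_{\X^k}\varphi\circ\T^k\dd\mu^{\otimes k}.
\end{equation}
Applied to an isomorphism, it then shows that (i) implies (ii) in Theorem~\ref{Th:Main}.
\end{remark}

\subsection{Rooted polynomials}

From now on we work on $\X$ and $\X'$. We regard $\X^0$ and $\R^{0\times0}$ as single points.

\begin{definition}[Rooted polynomial]
A \emph{rooted polynomial} with $k\geq0$ roots is specified by an integer $l\geq0$ and a continuous function $\varphi\colon\R^{(k+l)\times(k+l)}\to\R$. Its value at $x\in\X^k$ is
\[
P(x):=\int_{\X^l}\varphi\big(\T^{k+l}(x,y)\big)\dd\mu^{\otimes l}(y).
\]
The same $l$ and $\varphi$ define a function $P'$ on $\X'^k$.
\end{definition}

Both $P$ and $P'$ are continuous by dominated convergence. Constants are rooted polynomials. So is the time separation function, with $k=2$ and $l=0$.

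\begin{lemma}[Calculus rules]\label{Le:Rules}
The following operations, performed simultaneously on $\X$ and $\X'$, turn rooted polynomials into rooted polynomials.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textbf{Substitution.}} Filling each slot of $P$ with the spacelike boundary or with one of the variables $x_1,\dots,x_j$. Variables may be repeated or left unused.
\item \textnormal{\textbf{Sums and products.}} Forming $P+Q$ and $PQ$, where $P$ and $Q$ have the same number of roots.
\item \textnormal{\textbf{Integration.}} Integrating one root against the reference measure.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give a new test function that does not depend on the space.

(i) Let $z$ be the substituted tuple. Each entry of $\T^{k+l}(z,y)$ is zero or a prescribed entry of $\T^{j+l}(x,y)$. Compose $\varphi$ with this linear map.

(ii) Let $Q$ be specified by $m$ and $\psi$. By Fubini's theorem,
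\[
P(x)\,Q(x)=\int_{\X^{l+m}}\varphi\big(\T^{k+l}(x,y)\big)\,\psi\big(\T^{k+m}(x,z)\big)\dd\mu^{\otimes(l+m)}(y,z),
\]
and both matrices are submatrices of $\T^{k+l+m}(x,y,z)$. Since $\mu$ has mass one, the same formula holds with sums in place of products.

(iii) By (i) we may assume the root is the last one. Move it from $x$ to $y$ by Fubini's theorem and keep $\varphi$.
\end{proof}

\section{Gromov's reconstruction theorem}\label{Sec:Proof}

We deduce Theorem~\ref{Th:Main} from a statement about relations, proved in three steps.

\begin{definition}[Matching]
A set $R\subset\X\times\X'$ is a \emph{matching} if
\[
P(x_1,\dots,x_k)=P'(x_1',\dots,x_k')
\]
for every $k\geq0$, every rooted polynomial $P$ with $k$ roots, and all pairs $(x_1,x_1'),\dots,(x_k,x_k')\in R$.
\end{definition}

\begin{theorem}[Matchings extend to isomorphisms]\label{Th:Matching}
Every matching is contained in the graph of an isomorphism $\iota\colon\X\to\X'$ which is a homeomorphism.
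\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Th:Main} from Theorem~\ref{Th:Matching}]
Assume (ii). Since $\tau$ and $\tau'$ are bounded, truncating a continuous test function at a high enough level changes neither $P$ nor $P'$. Hence \eqref{Eq:Invariance} gives $P=P'$ for every rooted polynomial without roots. Thus the empty set is a matching, and Theorem~\ref{Th:Matching} yields (i).
\end{proof}

Given a matching $R$, let $\scrA_R\subset\Cont(\X)\times\Cont(\X')$ be the set of all pairs
\[
(f,f')=\big(P(\cdot,x_1,\dots,x_k),\,P'(\cdot,x_1',\dots,x_k')\big),
\]
where $k\geq0$, the rooted polynomial $P$ has $k+1$ roots, and each $(x_i,x_i')$ lies in $R$.

\begin{lemma}[Step A]\label{Le:A}
Under componentwise operations, $\scrA_R$ is an algebra containing the constants $(c,c)$, and all its elements satisfy
\begin{equation}\label{Eq:Means}
\int_\X f\dd\mu=\int_{\X'}f'\dd\mu'.
\end{equation}
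Moreover, $R\cup\{(a,a')\}$ is a matching if and only if
\begin{equation}\label{Eq:Partner}
f(a)=f'(a')\quad\text{for every }(f,f')\in\scrA_R.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Le:Rules}. By substitution, any two elements of $\scrA_R$ can be written over one common list of pairs from $R$. So their sum and product lie in $\scrA_R$. Integrating the first root of $P$ gives a rooted polynomial, which $R$ preserves. This is \eqref{Eq:Means}.

Condition \eqref{Eq:Partner} is necessary by the definition of a matching. Conversely, consider a rooted polynomial evaluated at pairs from $R\cup\{(a,a')\}$. Substitute a single new first variable into all slots occupied by $(a,a')$. The identity to be checked then has the form \eqref{Eq:Partner}.
\end{proof}

\begin{lemma}[Step B]\label{Le:B}
For every matching $R$ and every $a\in\X$, there is $a'\in\X'$ such that $R\cup\{(a,a')\}$ is a matching.
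\end{lemma}

\begin{proof}
If $a=i^0$, then $a':=i'^0$ satisfies \eqref{Eq:Partner}, because substituting the spacelike boundary for the first root gives a rooted polynomial, which $R$ preserves. So we may assume $a\in\spt\mu$.

Suppose no $a'$ satisfies \eqref{Eq:Partner}. Subtracting constants, we find for each $a'\in\X'$ a pair $(f,f')\in\scrA_R$ with $f(a)=0$ and $f'(a')\neq0$. Finitely many of the open sets $\{f'\neq0\}$ cover the compact space $\X'$. The sum of the squares of the corresponding pairs, suitably scaled, is a pair $(g,g')\in\scrA_R$ such that
\[
g(a)=0\qquad\text{and}\qquad 2\delta\leq g'\leq1\ \text{ on }\X'
\]
for some $\delta\in(0,1/2]$. For every $n\in\N$, \eqref{Eq:Means} gives
\[
(1-\delta)^{2n}\,\mu[\{g<\delta\}]\leq\int_\X(1-g)^{2n}\dd\mu=\int_{\X'}(1-g')^{2n}\dd\mu'\leq(1-2\delta)^{2n}.
\]
Dividing by $(1-\delta)^{2n}$ and letting $n\to\infty$, we see that the open neighborhood $\{g<\delta\}$ of $a$ is $\mu$-null. This contradicts $a\in\spt\mu$.
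\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Matching} \textnormal{(Step C)}]
Each condition defining a matching involves finitely many pairs, so the union of a nonempty chain of matchings is a matching. By Zorn's lemma, the given matching lies in a maximal one, $R$. By Lemma~\ref{Le:B} and its counterpart with the spaces exchanged, $R$ projects onto both $\X$ and $\X'$.

As the time separation function is a rooted polynomial,
\[
\tau(x,z)=\tau'(x',z')\quad\text{for all }(x,x'),(z,z')\in R.
\]
Every $z'\in\X'$ occurs here. Hence $x$ determines the functions $\tau'(x',\cdot)$ and $\tau'(\cdot,x')$, and by point distinction it determines $x'$. Symmetrically, $x'$ determines $x$. Thus $R$ is the graph of a bijection $\iota\colon\X\to\X'$ that preserves time separations.

Let $h=f'$ for some $(f,f')\in\scrA_R$. Then $h\circ\iota=f$ by \eqref{Eq:Partner}, so \eqref{Eq:Means} yields
\begin{equation}\label{Eq:Pullback}
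h\circ\iota\in\Cont(\X)\qquad\text{and}\qquad\int_\X h\circ\iota\dd\mu=\int_{\X'}h\dd\mu'.
\end{equation}
These functions $h$ form a subalgebra of $\Cont(\X')$ containing the constants. It separates points, since it contains $\tau'(\cdot,z')$ and $\tau'(z',\cdot)$ for every $z'\in\X'$. By the Stone--Weierstrass theorem it is uniformly dense, so \eqref{Eq:Pullback} holds for every $h\in\Cont(\X')$. As $\X'$ is metrizable, this means that $\iota$ is continuous and $\iota_\sharp\mu=\mu'$. Finally, a continuous bijection between compact metrizable spaces is a homeomorphism.
\end{proof}

This completes the proof of Theorem~\ref{Th:Main}. Starting from a nonempty matching gives the following Lorentzian analog of the result of Lov\'asz \cite[Lem.~2.4]{Lov}.

\begin{corollary}[Pointed reconstruction]\label{Cor:Pointed}
Let $x\in\X^k$ and $x'\in\X'^k$. There is an isomorphism with $\iota(x_i)=x_i'$ for all $i$ if and only if $P(x)=P'(x')$ for every rooted polynomial $P$ with $k$ roots.
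\end{corollary}

\begin{proof}
Necessity is a change of variables. Conversely, by substitution the pairs $(x_i,x_i')$ form a matching, and Theorem~\ref{Th:Matching} applies.
\end{proof}

\begin{remark}[Avoiding Zorn's lemma]\label{Re:Zorn}
Step C only needs a matching that projects onto both spaces. To obtain one, apply Lemma~\ref{Le:B} alternately to the terms of dense sequences in $\X$ and $\X'$, and take the closure of the resulting relation. It is a matching because rooted polynomials are continuous, and its projections are compact and dense.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{Th:Main} extends to finite nonzero measures: the polynomial with $k=1$ and $\varphi=1$ identifies the total masses, after which one normalizes. The reverse triangle inequality played no role in this section. With the references to $i^0$ deleted, the proof applies to any continuous point-distinguishing kernel on a compact metrizable space with a fully supported probability measure. In particular, it gives Gromov's theorem for compact metric measure spaces. Since Lemma~\ref{Le:B} uses compactness, we make no claim about the noncompact metric case, which Vershik's argument covers.
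\end{remark}

\end{document}
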